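\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Hausdorff dimension in uniform inhomogeneous approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For a real $m\times n$ matrix $A$ and a target $b\in\R^m$, let
  $\psi(N)$ be the least distance from $Aq-b$ to $\Z^m$ over integer
  vectors with $0<|q|\le N$. We prove that for every $b$, the matrices
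  with $\psi(N)=o(N^{-n/m})$ form a set of Hausdorff dimension
  $mn-\frac{mn}{m+n}$, unless $m=n=1$ and $b$ is rational. This was
  known only for rational targets. We also find the dimension of the
  set of such pairs $(A,b)$. For the faster speed $\psi(N)<N^{-\tau}$
  we obtain an exact dimension formula, for pairs and for almost every
  target. It holds for all $\tau>n$ on the circle, and for $\tau$ near
  $n/m$ on tori of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance from $x\in\R^m$ to $\Z^m$. By
Dirichlet's theorem, the first $N$ points of an orbit $(q\theta)$ on
the circle always come within $1/N$ of the origin. No such theorem
holds for a general target $b$, and one is led to two metric
problems. The asymptotic problem asks when $\|q\theta-b\|<q^{-\tau}$
has infinitely many solutions. For fixed $\theta$, the dimension of
the set of such $b$ was found by Bugeaud \cite{Bu03} and by Schmeling
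and Troubetzkoy \cite{ST03}. The uniform problem asks when
$\|q\theta-b\|<N^{-\tau}$ has a solution $q\le N$ for every large
$N$. Kim and Liao \cite{KL19} studied it for fixed $\theta$. Their
work led Koivusalo, Liao and Persson \cite{KLP} to the uniform random
covering problem, in which the orbit is replaced by an i.i.d.\
sequence; see also \cite{HLW}.

In the random model, the set of targets approximated at speed $o(1/N)$
almost surely has dimension zero \cite{KLP}, and the same holds for
almost every rotation \cite{Agg}. Beyond the critical speed, the
question is therefore how many exceptional orbits reach a given
target. We study this question for the arithmetic orbits themselves.

Let $\MM$ be the space of real $m\times n$ matrices. For $A\in\MM$ and
$b\in\R^m$, put
\[
\psi_{A,b}(N)=\min\{\,\|Aq-b\| : q\in\Z^n,\ 0<|q|\le N\,\},
\]
and define
\begin{align*}
  \Sing&=\{\,(A,b): N^{n/m}\psi_{A,b}(N)\to0\,\},\\
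  \UU_\tau&=\{\,(A,b): \psi_{A,b}(N)<N^{-\tau}
  \text{ for all large } N\,\}.
\end{align*}
We write $\Sing(b)$ and $\UU_\tau(b)$ for the slices of these sets at
a fixed $b$. Kleinbock and Wadleigh \cite{KW} proved a zero--one law
for the Lebesgue measure of uniformly approximable pairs, and asked
about Hausdorff dimension and about slices. Das, Fishman, Simmons and
Urba\'nski \cite{DFSU} also asked for the inhomogeneous dimension
theory. Kim and Kim \cite{KK} treated the complements of such sets,
and Kim and Neckrasov \cite{KN} recently developed the theory for a
fixed matrix.

For a fixed target, most of what is known concerns $b=0$, where
$\Sing(0)$ is Khintchine's set of singular matrices. For $m+n\ge3$,
\begin{equation}\label{eq:hom}
  \dimh\Sing(0)=mn-\frac{mn}{m+n}.
\end{equation}
This was proved by Cheung \cite{Ch} for $(m,n)=(2,1)$ and by Cheung
and Chevallier \cite{CC} for $n=1$. In general, the upper bound is due
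to Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}, and the
lower bound comes from the variational principle of \cite{DFSU}. The
dimension of $\UU_\tau(0)$ was found for $m+n=3$ in \cite{BCC,DFSU}.
In 2025, Aggarwal \cite{Agg} extended the upper bound in
\eqref{eq:hom} to every target, and gave an upper bound for
$\UU_\tau(b)$. Very recently, Mirzadeh \cite{Mi1} proved that equality
holds in \eqref{eq:hom} for rational targets as well.

Here we determine the dimension of $\Sing(b)$ for all targets and that
of $\Sing$, and we give exact formulae for $\UU_\tau$.

\section{Results}

Our first theorem settles the singular case. We write $\dimp$ for
packing dimension.

\begin{theorem}\label{the:sing}
  (i) Let $b\in\R^m$. If $m=n=1$, assume that $b$ is irrational. Then
  \[
  \dimh\Sing(b)=\dimp\Sing(b)=mn-\frac{mn}{m+n}.
  \]
  If $m=n=1$ and $b$ is rational, then $\Sing(b)\subset\Q$.

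  \smallskip
  (ii) For all $m,n\ge1$,
  \[
  \dimh\Sing=\dimp\Sing=mn+m-\frac{mn}{m+n}.
  \]
\end{theorem}

\begin{remark}
  No irrational rotation is singular for the target $0$, but the
  rotations which are singular for a given irrational target have
  dimension $1/2$. Our proof does not use the variational principle,
  and the case $b=0$ gives a short proof of the lower bound in
  \eqref{eq:hom}.
\end{remark}

For orbits on the circle, with any number of generators, we find the
dimension at every polynomial speed beyond the critical one.

\begin{theorem}\label{the:circle}
  Let $m=1$. If $n<\tau<n+1$, then
  \[
  \dimh\UU_\tau=n+
  \biggl(\frac{\sqrt{n+1}-\sqrt{\tau(\tau-n)}}{1+\tau}\biggr)^2,
  \]
  and if $\tau\ge n+1$, then $\dimh\UU_\tau=n$. In both cases,
  $\dimh\UU_\tau(b)=\dimh\UU_\tau-1$ for almost every $b$.
\end{theorem}

\begin{remark}
  When $m=n=1$, our constructions use only positive $q$. Hence
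  Theorems~\ref{the:sing} and \ref{the:circle} also hold for the
  one-sided orbits of \cite{KL19,KLP}.
\end{remark}

Theorem~\ref{the:circle} follows from a result in all dimensions. For
$\frac nm<\tau<\frac nm+1$, put
\[
Z=\tau(m\tau-n),\qquad
\Phi=\biggl(\frac{\sqrt{m+n}-\sqrt Z}{1+\tau}\biggr)^2 .
\]

\begin{theorem}\label{the:tau}
  (i) If $n-(m-1)\tau+2Z\ge2\sqrt{(m+n)Z}$, then
  \[
  \dimh\UU_\tau\le mn+\Phi,\qquad
  \dimh\UU_\tau(b)\le m(n-1)+\Phi\quad\text{for almost every }b.
  \]

  (ii) If $Z\Phi<n^2$, which is always the case when $m\le4n$, then
  the reverse inequalities hold.

  \smallskip
  In particular, for all $m$ and $n$, equality holds for $\tau$ in an
  open interval with left endpoint $n/m$.
\end{theorem}

The lower bound in Theorem~\ref{the:sing} is obtained by joining long
stretches of a diagonal flow, during each of which one vector of an
affine lattice stays short. Joining excursions is a familiar device in
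the homogeneous problem; see \cite{DFSU}, and \cite{Mi2}, where
quantitative non-divergence controls the endpoints as it does here.
The difficulty for a general target is to pass from one short vector
to the next, since the affine lattice may look rational at some scales
and not at others. Proposition~\ref{prop:step} does this uniformly.

The proofs are in Sections~\ref{sec:prep}--\ref{sec:tau}.

\section{Open questions and problems}

For $m\ge2$, Theorem~\ref{the:tau} does not in general cover all
exponents. This and some related matters remain open.

\begin{enumerate}
\item Is $\dimh\UU_\tau=mn+\Phi$ for all $m,n$ and all
  $\frac nm<\tau<\frac nm+1$?
\item Which targets are typical in Theorem~\ref{the:circle}? Does the
  formula hold for every badly approximable $b$?
\item What is the packing dimension of $\UU_\tau$?
\end{enumerate}

\section{Preparations}\label{sec:prep}

\subsection{Lattices and grids}

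Put
\[
d=m+n,\qquad \alpha=n/d,\qquad \beta=m/d,\qquad
\delta=mn/d=m\alpha=n\beta .
\]
We write $z\in\R^d=\R^m\times\R^n$ as $(x(z),y(z))$, and regard $\R^m$
and $\R^n$ as subspaces of $\R^d$. The symbol $|\cdot|$ denotes
Euclidean norms, operator norms, and the covolume of a discrete
subgroup in its span. Constants in $\ll$, $\gg$, $\asymp$ depend only
on $m$ and $n$, unless we say otherwise. Let
\[
g_t(x,y)=(e^{\alpha t}x,e^{-\beta t}y),\qquad u_B(x,y)=(x+By,y),
\]
so that $g_tu_B=u_{e^tB}g_t$.

A \emph{grid} $\Gamma$ is a translate of a lattice $\Lambda$ of
covolume one. We write $\lambda_i(\Lambda)$ for the successive minima,
$R(\Gamma)=R(\Lambda)$ for the covering radius, and $\Delta(\Gamma)$
for the length of a shortest non-zero vector of $\Gamma$. Recall that
$R(\Lambda)\asymp\lambda_d(\Lambda)\asymp1/\lambda_1(\Lambda^*)$,
where $\Lambda^*$ is the dual lattice. By Minkowski's theorems, if
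$R(\Lambda)\le H$ with $H\ge1$, then $|L|\gg H^{-d^2}$ for every
non-zero subgroup $L\subset\Lambda$.

Let $\Lambda_A=u_A\Z^d$ and $\Gamma_{A,b}=\Lambda_A-(b,0)$. The
non-zero vectors of $\Gamma_{A,b}$ with $y=0$ are bounded away from
zero and are expanded by $g_t$. Taking $N$ proportional to
$e^{\beta t}$, we get the usual Dani correspondence:
\begin{equation}\label{eq:dani}
  (A,b)\in\Sing\quad\Longleftrightarrow\quad
  \Delta(g_t\Gamma_{A,b})\to0\ \text{ as } t\to\infty.
\end{equation}

The next statement is \cite[Theorem~1.5]{KKLM}, written in our time
scale and in terms of volume.

\begin{theorem}[Kadyrov, Kleinbock, Lindenstrauss and Margulis]
  \label{the:kklm}
  For every $\eps>0$ there are $T\ge1/\eps$ and $\rho>0$ with the
  following property. In any fixed bounded subset of $\MM$, the
  matrices $A$ such that $\lambda_1(g_{jT}\Lambda_A)<\rho$ for at
  least $k$ values of $j\in\{1,\dots,N\}$ form a set of volume
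  $O(e^{-\delta kT+\eps NT})$, uniformly in $0\le k\le N$.
\end{theorem}

\subsection{Non-divergence on slabs}

\begin{lemma}\label{lem:nd}
  There is $\kappa=\kappa(m,n)>0$ such that the following holds. Let
  $\BB\subset\MM$ be a convex body, $\Lambda$ a lattice of covolume
  one, and $0<\rho\le1$. Suppose that
  \begin{equation}\label{eq:nd}
    \sup_{B\in\BB}|g_tu_BL|\ge\rho^{d-k}
    \quad\text{for all } L\subset\Lambda \text{ of rank } k,\ 0<k<d.
  \end{equation}
  Then for all $H>0$,
  \[
  \vol\{\,B\in\BB:R(g_tu_B\Lambda)>H\,\}\ll(\rho H)^{-\kappa}\vol\BB .
  \]
\end{lemma}

\begin{proof}
  We use Kleinbock's form \cite[Theorem~2.2]{Kl} of the theorem of
  Kleinbock and Margulis \cite{KM}. Let
  $h\colon\R^{mn}\to\mathrm{SL}_d(\R)$ have affine entries, and let
  $Q$ be a cube. The theorem says that if
  $\sup_Q|hL|\ge\rho^{\operatorname{rank}L}$ for all non-zero
  subgroups $L\subset\Z^d$, then $\lambda_1(h\Z^d)<r$ on a proportion
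  $\ll(r/\rho)^\kappa$ of $Q$.

  Enclose $\BB$ in a parallelepiped of comparable volume, identify it
  affinely with a cube, and apply this to the lattices
  $(g_tu_B\Lambda)^*$. A primitive subgroup of the dual lattice has
  the same covolume as its annihilator, so the hypothesis follows from
  \eqref{eq:nd}.
\end{proof}

Let $f\in\R^n$ be a unit vector and $0<\eta\le1$. Choose an
orthonormal basis $f_1,\dots,f_n$ of $\R^n$ with $f_n=f$, and define
the slab
\[
\BB(f,\eta)=\{\,B\in\MM: |Bf_j|\le1 \text{ for } j<n,\
|Bf|\le\eta\,\}.
\]
Its volume is $\asymp\eta^m$.

\begin{lemma}\label{lem:slab}
  For $\xi\in\bigwedge^k\R^d$,
  \[
  \sup_{B\in\BB(f,\eta)}|g_tu_B\xi|\gg
  \begin{cases}
    e^{\alpha t}\bigl(\dist(\xi,\R f)+\eta|\xi|\bigr)&\text{if }k=1,\\
    \eta e^{k\alpha t}|\xi|&\text{if }1\le k\le m,\\
    e^{(d-k)\beta t}|\xi|&\text{if }m<k<d.
  \end{cases}
  \]
\end{lemma}

\begin{proof}
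  Write $\xi=\sum\xi_{IJ}\,e_I\wedge f_J$, where $(e_i)$ is the
  standard basis of $\R^m$. The coefficient of $e_{I'}\wedge f_{J'}$
  in $u_B\xi$ is
  \[
  \sum_{I\subset I',\ J\supset J'}
  \pm\,\xi_{IJ}\det B_{I'\setminus I,\,J\setminus J'} .
  \]
  Distinct minors are linearly independent polynomials. Rescaling the
  last column of $B$, we see that for each term the supremum of this
  coefficient is $\gg|\xi_{IJ}|$ if $n\notin J\setminus J'$, and
  $\gg\eta|\xi_{IJ}|$ otherwise.

  Fix $(I,J)$. If $k\le m$, take $J'=\emptyset$ and any $I'\supset I$
  of size $k$. If $k>m$, take $I'=\{1,\dots,m\}$ and $J'\subset J$ of
  size $k-m$, containing $n$ if $J$ does. The map $g_t$ multiplies the
  chosen coefficient by $e^{k\alpha t}$ in the first case and by
  $e^{(d-k)\beta t}$ in the second.
\end{proof}

\begin{lemma}\label{lem:hit}
  There is $C_0=C_0(m,n)$ with the following property. Let $\Gamma$ be
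  a translate of $\Lambda$, let $\BB=\BB(f,\eta)$ and $X,Y>0$, and put
  $X_t=e^{\alpha t}X$, $Y_t=e^{-\beta t}Y$. Suppose that
  \eqref{eq:nd} holds, and that
  \[
  e^{-t}\le\eta/2,\qquad X_t\le Y_t/4,\qquad \rho Y_t\ge C_0 .
  \]
  Then for a proportion $\gg(X_t/Y_t)^m$ of $B\in\BB$, the grid
  $u_B\Gamma$ contains a vector $(x,y)$ with $X\le|x|\le2X$ and
  $Y\le|y|\le2Y$.
\end{lemma}

\begin{proof}
  Polynomials of bounded degree have comparable suprema on $\BB$ and
  $\frac12\BB$. If $C_0$ is large, Lemma~\ref{lem:nd} therefore gives
  $R(g_tu_B\Gamma)\le Y_t/4$ for at least half of the
  $B\in\frac12\BB$. For such $B$, the grid $g_tu_B\Gamma$ contains
  $(x,y)$ with $|x|\le Y_t/4$ and $Y_t\le|y|\le2Y_t$. The matrices
  $B'$ with $|B'|\le1$ and $X_t\le|x+B'y|\le2X_t$ have volume
  $\gg(X_t/Y_t)^m$. For each of them, $B+e^{-t}B'$ lies in $\BB$ and
  has the required property. The lemma follows from Fubini's theorem.
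\end{proof}

\subsection{Two facts about dimension}

For $E\subset\MM\times\R^m$ with slices $E(b)$, we have
\cite[Theorem~7.7]{Ma}
\begin{equation}\label{eq:slice}
  \dimh E(b)\le\max\{0,\dimh E-m\}\quad\text{for almost every } b.
\end{equation}

\begin{lemma}\label{lem:cantor}
  Consider a Cantor construction in which every closed ball of
  generation $j$ and radius $r$ contains at least $e^{(s-o(1))T}$
  disjoint balls of generation $j+1$ and radius $re^{-T}$. Here $T$
  may depend on the ball, $C^{-1}j^l\le T\le Cj^l$ for fixed $C,l>0$,
  and $o(1)\to0$ uniformly as $j\to\infty$. Then the limit set has
  Hausdorff dimension at least $s$.
\end{lemma}

\begin{proof}
  Divide the mass of each ball equally among its children. A ball of
  the construction of radius $r$ has mass at most $r^{s-o(1)}$, and
  its value of $T$ is $o(\log(1/r))$. The maximal balls of radius at
  most $r$ are thus disjoint and have radii $r^{1+o(1)}$. A set of
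  diameter $r$ meets at most $r^{-o(1)}$ of them, and the mass
  distribution principle applies.
\end{proof}

\section{Proof of Theorem~\ref{the:sing} on singular pairs}
\label{sec:sing}

\subsection{The upper bounds}

Aggarwal \cite[Corollary~1.5]{Agg} proved that
$\dimp\Sing(b)\le mn-\delta$ for every $b$. If $m=n=1$ and $sb\in\Z$
for an integer $s\ge1$, then
$\psi_{\theta,0}(sN)\le s\psi_{\theta,b}(N)$. Hence
$\Sing(b)\subset\Sing(0)=\Q$, where the last equality is Khintchine's
classical observation.

For pairs, we combine Theorem~\ref{the:kklm} with the argument used in
\cite{Agg} for a fixed matrix. Take $\eps,T,\rho$ as in
Theorem~\ref{the:kklm}, and $r>0$ with $4re^T<\rho$. By
\eqref{eq:dani}, $\Sing$ is covered by countably many bounded sets
$E$, on each of which $\Delta(g_{jT}\Gamma_{A,b})\le r/3$ for all
$j\ge j_0(E)$. If $N$ is large and $(A,b)$ is in the
$e^{-NT}$-neighbourhood of $E$, then $g_{jT}\Gamma_{A,b}$ contains a
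vector of length at most $r$ for $j_0\le j\le N$.

Fix $A$. Let $F_j$ be the set of those $b$, in a fixed bounded set,
which satisfy the last condition from $j_0$ up to $j$. Let $M_j$ be
the least number of sets of diameter at most $2re^{-\alpha jT}$
covering $F_j$. We always have $M_{j+1}\ll e^{\delta T}M_j$. Suppose
that $\lambda_1(g_{jT}\Lambda_A)\ge\rho$, and that $b,b'\in F_{j+1}$
satisfy $|b-b'|\le2re^{-\alpha jT}$. Let $v-(b,0)$ and $v'-(b',0)$ be
their short vectors at time $(j+1)T$. Then
$|g_{jT}(v-v')|\le2re^T+2r<\rho$, so $v=v'$ and
$|b-b'|\le2re^{-\alpha(j+1)T}$. In this case, $M_{j+1}\le M_j$.

Thus, if $\lambda_1(g_{jT}\Lambda_A)<\rho$ for exactly $k$ values
$j\le N$, then $\vol F_N\le e^{-\delta(N-k)T+O(N)}$, where the last
implied constant is independent of $T$ for large $N$. Summing over $k$
and using Theorem~\ref{the:kklm}, we find that the neighbourhood of
$E$ has volume at most $e^{-(\delta-O(\eps))NT}$. So $E$ has upper box
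dimension at most $mn+m-\delta+O(\eps)$, and
$\dimp\Sing\le mn+m-\delta$.

By \eqref{eq:slice}, it remains to prove the lower bound in part (i).

\subsection{The lower bound when $m+n\ge3$}

Call a grid $\Gamma$ \emph{$(\eps,H)$-ready} if $R(\Gamma)\le H$ and
$\Gamma$ contains a vector $w=(x,y)$ with $|x|\le|y|$ and
$\eps\le|y|\le2\eps$. It is essential below that $H$ and $c$ do not
depend on $H_0$.

\begin{proposition}\label{prop:step}
  Let $d\ge3$ and $0<\eps<1$. There are $H=H(\eps)$ and $c=c(\eps)>0$
  such that the following holds for every $H_0$ and every $T_1$ which
  is large enough in terms of $\eps$ and $H_0$. Let $\Gamma$ be
  $(\eps,H_0)$-ready or $(2\eps,H_0)$-ready. Then, for $T=T_1$ or for
  $T=2T_1$, there is a set of matrices $B$ with $|B|\le2d$, of volume
  at least $ce^{-\delta T}$, such that
  \begin{equation}\label{eq:short}
    \Delta(g_tu_B\Gamma)\le11\eps\qquad\text{for } 0\le t\le T,
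  \end{equation}
  and such that $g_Tu_B\Gamma$ is $(\eps,H)$-ready.
\end{proposition}

\begin{proof}
  In this proof, constants in $O(\cdot)$ may depend on $\eps$ and
  $H_0$. After applying $u_{B_0}$ with $|B_0|\le1$, we may assume that
  $w=|w|f$, where $f\in\R^n$ is a unit vector and
  $\eps\le|w|\le4\eps$. Let $\Lambda=\Gamma-w$. Let $S=S(\eps)\ge1$ be
  a constant to be fixed in Step~2, and put $M=e^{\alpha S}$.

  \smallskip
  \emph{Step 1. Choice of a slab.} There are two cases.

  \emph{Case A: no non-zero $v\in\Lambda$ satisfies $|v|\le M$ and
    $\dist(v,\R f)\le e^{-3\alpha T_1/2}$.} Put
  \[
  T=2T_1,\qquad \eta=e^{-\alpha T},\qquad P=M.
  \]
  For $B\in\BB(f,\eta)$ and $0\le t\le T$ we have
  $|g_tu_Bw|\le2|w|$, which gives \eqref{eq:short}.

  \emph{Case B: there is such a $v$.} We may take it primitive. After
  applying $u_{B_1}$ with $|B_1|=O(e^{-3\alpha T_1/2})$ and redefining
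  $f$, we may assume that $v=|v|f$ and
  $\dist(w,\R f)=O(e^{-3\alpha T_1/2})$. Put
  \[
  T=T_1,\qquad \ell=\min\{|v|,\eps\},\qquad
  \eta=\eps e^{-\alpha T}/\ell,\qquad P=\eps.
  \]
  The set $w+\Z v$ contains a non-zero vector $\tilde w$ with
  $|\tilde w|\le5\ell$. For $B\in\BB(f,\eta)$ and $0\le t\le T$,
  \[
  |g_tu_B\tilde w|\le5\ell+5\ell\eta e^{\alpha T}+O(e^{-\alpha T/2})
  \le11\eps,
  \]
  so \eqref{eq:short} holds again.

  In both cases $e^{-\alpha T}\le\eta\le1$, so $\BB=\BB(f,\eta)$ has
  volume $\gg e^{-\delta T}$. Moreover, every non-zero $v'\in\Lambda$
  satisfies
  \[
  \dist(v',\R f)+\eta|v'|\ge Pe^{-\alpha T}.
  \]
  This is clear in Case~A, and in Case~B when $|v'|\ge\ell$. If
  $|v'|<\ell$ in Case~B, then $v'$ is not parallel to $v$, and
  $\dist(v',\R f)=|v\wedge v'|/|v|$ is bounded below independently of
  $T_1$.

  Now apply Lemma~\ref{lem:slab} at time $t=T-S$ or $t=T$. For
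  subgroups of rank $2\le k<d$, its lower bounds tend to infinity with
  $T_1$. Hence, at these two times, \eqref{eq:nd} holds with
  \begin{equation}\label{eq:rho}
    \rho\gg\min\bigl\{1,(Pe^{-\alpha(T-t)})^{1/(d-1)}\bigr\}.
  \end{equation}

  \smallskip
  \emph{Step 2. A new short vector.} Put
  $X=\eps e^{-\alpha T}/2$ and $Y=\eps e^{\beta T}$. We claim that for
  a proportion at least $c_1(\eps)>0$ of $B\in\BB$,
  \begin{equation}\label{eq:new}
    u_B\Gamma \text{ contains } (x,y) \text{ with } |x|\le2X
    \text{ and } Y\le|y|\le2Y.
  \end{equation}
  Take $t=T-S$, so that $Y_t=\eps e^{\beta S}$ and
  $X_t/Y_t=e^{-S}/2$. By \eqref{eq:rho},
  \[
  \rho Y_t\gg\eps e^{\beta S}\ \text{ in Case A},\qquad
  \rho Y_t\gg\eps^2e^{(\beta-\alpha/(d-1))S}\ \text{ in Case B}.
  \]
  If $m\ge2$, then $\beta>\alpha/(d-1)$. We may therefore fix
  $S=S(\eps)$ so that Lemma~\ref{lem:hit} proves the claim in Case~A,
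  and also in Case~B if $m\ge2$.

  It remains to treat Case~B with $m=1$ and $n\ge2$. Write
  $y=(y',y_n)$ and $B=(B',B_n)$ in the basis $(f_j)$. Let $\bar\Gamma$
  be the projection of $\Gamma$ along $f$ to $\R\times\R^{n-1}$. Then
  $|v|^{1/n}\bar\Gamma$ is a grid with covering radius $O(1)$. We
  apply Lemma~\ref{lem:hit} to it, in dimensions $(1,n-1)$, with slab
  parameter $1$ and with
  \[
  \bar X=|v|^{1/n}\eta Y/4,\qquad \bar Y=|v|^{1/n}Y/2 .
  \]
  Since $n\beta=\alpha$, the number
  $V=\bar X\bar Y^{n-1}=(\eps/2)^d|v|/\ell$ lies in $[(\eps/2)^d,M]$,
  and the flow in dimensions $(1,n-1)$ preserves it. Choose the time
  $t$ so that $\bar Y_t=K:=\max\{C_0(1,n-1),4M\}$. Then
  $\bar X_t=VK^{1-n}\le K/4$. Also $t\to\infty$ with $T_1$, so
  \eqref{eq:nd} holds with $\rho=1$ by Lemma~\ref{lem:slab}. We
  conclude that for a proportion $\gg\eps^dK^{-n}$ of all $B'$, there
  is $(x,y')\in\bar\Gamma$ with
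  \[
  |y'|\le Y,\qquad \eta Y/4\le|x+B'y'|\le\eta Y/2 .
  \]

  Fix such a $B'$. The point $(x,y')$ has $\gg Y/|v|$ lifts
  $(x,y',y_n)\in\Gamma$ with $Y\le y_n\le3Y/2$. Each lift gives
  \eqref{eq:new} for all $B_n$ in the interval
  \[
  \{\,B_n: |x+B'y'+B_ny_n|\le2X=\eta\ell\,\}\subset[-\eta,\eta].
  \]
  These intervals have length $\gg\eta\ell/Y$, and their centres are
  $\gg\eta|v|/Y\ge\eta\ell/Y$ apart. Their union has measure
  $\gg\eta\ell/|v|\ge\eta\eps/M$. This proves the claim.

  \smallskip
  \emph{Step 3. The covering radius.} At time $T$, \eqref{eq:rho}
  gives $\rho\gg\eps$. By Lemma~\ref{lem:nd} there is $H(\eps)$ such
  that $R(g_tu_B\Gamma)>H$ at $t=T$ for a proportion at most $c_1/2$
  of $\BB$. For the remaining $B$ satisfying \eqref{eq:new}, the grid
  $g_Tu_B\Gamma$ is $(\eps,H)$-ready. Adding back $B_0$ and $B_1$
  gives matrices of norm at most $\sqrt n+2\le2d$.
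\end{proof}

Fix any $b$. Choose $A$ with $Aq=b$ for a standard basis vector $q$,
and $t$ with $e^{-\beta t}=1/2$. Then $g_t\Gamma_{A,b}$ is
$(1/2,H_0)$-ready for some $H_0$. We take $(A,t)$ as the root of a
tree, and give it a large generation number $j_0$. Let
$\eps_{j_0}=1/2$ and $\eps_{j+1}\in\{\eps_j,\eps_j/2\}$. We let
$\eps_j$ tend to zero so slowly that $c(\eps_j)\ge1/j$, and that
Proposition~\ref{prop:step} applies in generation $j$ with
$\eps=\eps_j$ and $T_1=j$.

To a vertex $(A,t)$ of generation $j$, attach the ball with centre $A$
and radius $4de^{-t}$. Apply the proposition to $g_t\Gamma_{A,b}$, and
let $B$ run through a maximal $9de^{-T}$-separated subset of the
resulting set. The children of the vertex are the pairs
$(A+e^{-t}B,t+T)$. There are $\gg j^{-1}e^{(mn-\delta)T}$ of them,
their grids are $(\eps_j,H(\eps_j))$-ready, and their balls are
disjoint and lie in the ball of the parent. By
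Lemma~\ref{lem:cantor}, the limit set has dimension at least
$mn-\delta$.

If $A'$ lies in the ball of such a child and $0\le s\le T$, then
\[
g_{t+s}\Gamma_{A',b}=u_{B'}\,g_su_B\,g_t\Gamma_{A,b}
\qquad\text{with } |B'|\le4d.
\]
So $\Delta(g_{t+s}\Gamma_{A',b})\ll\eps_j$ by \eqref{eq:short}. By
\eqref{eq:dani}, the limit set is contained in $\Sing(b)$.

\subsection{The lower bound when $m=n=1$}

Here the irrationality of $b$ has to be used. We construct
approximations whose quality never gets worse, and then show that it
tends to zero for all but countably many of the resulting rotations.

\begin{lemma}\label{lem:plane}
  There are $c,V_0>0$ such that the following holds. Let
  $L\subset\R^2$ be a lattice of covolume $1/V$, $V\ge V_0$, in which
  $(1,0)$ is a primitive vector. Then $L$ has at least $cV$ primitive
  vectors $v=(X,Y)$ with $c\le|X|\le1$ and $c\le Y\le1$, each of which
  satisfies one of the following:
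  \begin{enumerate}
  \item[(a)] $|X|\le1/2$;
  \item[(b)] $L$ has a basis $v$, $v^*=(X^*,Y^*)$ with $Y^*>0$ and
    $|X^*|/Y^*\le(1-|X|)/c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $v^*=(X^*,Y^*)$ be a shortest non-zero vector, with $Y^*\ge0$.
  Since $|v^*|\le2V^{-1/2}<1$, it is not parallel to $(1,0)$. Hence
  $Y^*=i/V$ for an integer $i\ge1$. The lattice lies on lines parallel
  to $v^*$ at mutual distance $h=1/(V|v^*|)$, and it has a fundamental
  domain of diameter $O(h)$. Let $h_0$ be a small absolute constant.

  Suppose that $h\le h_0$, and let
  $Q=[\frac14,\frac12]\times[\frac12,1]$. For $1\le j\le2/h$, the
  rectangle $j^{-1}Q$ contains $V(\frac1{8j^2}+O(h/j))$ lattice
  points. The line $\R v^*$ contains $O(hV)$ lattice points of $Q$,
  and any other point of $Q$ can be $j$ times a lattice vector only if
  $j\le2/h$. So $Q$ contains at least
  \[
  V\Bigl(\tfrac18\bigl(2-\tfrac{\pi^2}6\bigr)-O(h\log(1/h))\Bigr)\gg V
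  \]
  primitive vectors, and they satisfy (a).

  Suppose that $h>h_0$, and put $\gamma=X^*/Y^*$. Both $i$ and
  $|\gamma|$ are less than $1/h_0$. Every lattice point on the lines
  $X=\pm1/i+\gamma Y$ forms a basis with $v^*$, and on each line the
  $Y$-coordinates of these points are $i/V$ apart. Choose the sign
  opposite to that of $\gamma$, and take the $\gg V$ points with
  $h_0^2/4\le Y\le h_0^2/2$. They have
  $|X|=1/i-|\gamma|Y\ge h_0/2$. They satisfy (a) if $i\ge2$, and (b)
  if $i=1$.
\end{proof}

Let $b$ be irrational, and write $[\cdot,\cdot]$ for the determinant.
Put $w_0=(-b,1)$, and choose a primitive $v_{-1}\in\Z^2$ with
$0<D_{-1}:=|[w_0,v_{-1}]|\le1/4$. Let $N_k=K^{k^3}$, with $K$ large in
terms of these data. We construct primitive $v_k\in\Z^2$ and
$w_{k+1}=w_k+v_k$. We write $w_k=(x_k,y_k)$ and
\[
D_k=|[w_k,w_{k+1}]|=|[w_k,v_k]|=|[w_{k+1},v_k]|.
\]

Given $w_k$ and $v_{k-1}$, use the coordinates
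\[
X(v)=\frac{[w_k,v]}{[w_k,v_{k-1}]},\qquad
Y(v)=\frac{y(v)-X(v)\,y(v_{k-1})}{N_{k+1}} .
\]
In these coordinates $v_{k-1}=(1,0)$, and $\Z^2$ has covolume $1/V$
with $V=D_{k-1}N_{k+1}/y_k$. Let $v_k$ be any of the vectors given by
Lemma~\ref{lem:plane}. By induction,
\[
cD_{k-1}\le D_k\le D_{k-1},\qquad
cN_{k+1}/2\le y_{k+1}\le2N_{k+1},
\]
and $V\ge V_0$ at every step. There are at least
$cV=(N_{k+1}/N_k)^{1-o(1)}$ choices for $v_k$.

Put $\theta_k=-x_k/y_k$, so that
$|\theta_{k+1}-\theta_k|=D_k/(y_ky_{k+1})$. Two distinct choices
$v,v'$ of $v_k$ are not parallel. Hence
$|[w_k+v,w_k+v']|\ge1-2D_{k-1}\ge1/2$, and the two values of
$\theta_{k+1}$ differ by at least $N_{k+1}^{-2}/8$. The intervals with
centre $\theta_k$ and radius $N_k^{-2}/20$ therefore form a Cantor
construction. By Lemma~\ref{lem:cantor}, the limits
$\theta=\lim\theta_k$ form a set of dimension at least $1/2$. They
satisfy
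\[
\|y_k\theta-b\|\le|x_k+\theta y_k|\le2D_k/y_{k+1},
\]
so $\theta\in\Sing(b)$ whenever $D_k\to0$.

Suppose instead that $D_k\to D>0$. We show that $\theta$ then belongs
to the countable set $\Q+\Q b$. Since $|X(v_k)|=D_k/D_{k-1}\to1$,
alternative (b) holds for all large $k$, with vectors $v_k^*\in\Z^2$
for which $X^*/Y^*\to0$. Write
\[
v_k^*=s_kw_k+(e_k,0),\qquad s_k,e_k\in\R .
\]
Then $s_ky_k=y(v_k^*)=(1+o(1))N_{k+1}Y^*$ and
$|e_k|y_k=D_{k-1}|X^*|$. So $s_k>0$ and $e_kN_{k+1}=o(s_k)$. It
follows that $1=|[v_k^*,v_k]|=s_k(D_k+o(1))$, and hence
\[
s_k\to s:=1/D,\qquad e_kN_{k+1}\to0 .
\]
The integers $|[v_k^*,v_{k+1}^*]|=s_ks_{k+1}D_k+o(1)$ converge to $s$,
so $s$ is a positive integer. Thus
\[
r_k:=v_k^*-sw_k=(s_k-s)w_k+(e_k,0)\in\Z^2+(sb,0).
\]
The determinants of $r_k$ and of $r_{k+1}$ with each of $w_k$,
$w_{k+1}$ and $(e_k,0)$ tend to zero. So do the determinants of the
integer vector $r_{k+1}-r_k$ with the basis vectors $v_k$ and
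$v_k^*$. Hence $r_k$ is eventually equal to a constant vector $(x,y)$,
and
\[
x+\theta y=(s_k-s)(x_k+\theta y_k)+e_k\to0 .
\]
So $x+\theta y=0$. As $b$ is irrational, $x\in\Z+sb$ is not zero.
Hence $y\ne0$ and $\theta\in\Q+\Q b$. This completes the proof of
Theorem~\ref{the:sing}.

\section{Proofs of Theorems~\ref{the:circle} and \ref{the:tau} on
  faster speeds}\label{sec:tau}

Implied constants may now depend on $\tau$. From the definition of
$\Phi$ one finds
$\sqrt{m-\Phi}=(\sqrt{d\tau}+\sqrt{m\tau-n})/(1+\tau)$, and hence
\begin{equation}\label{eq:phi}
  \sqrt{m-\Phi}-\sqrt{\tau\Phi}=\sqrt{m\tau-n},\qquad
  \sqrt\Phi+\sqrt{\tau(m-\Phi)}=\sqrt d .
\end{equation}

\subsection{The upper bounds}

Put
\[
p=\frac\tau{1+\tau},\qquad p'=1-p,\qquad
\sigma=p-\alpha=\beta-p'>0,
\]
and let $a_t=e^{\sigma t}g_t$, so that
$a_t(x,y)=(e^{pt}x,e^{-p't}y)$. If $(A,b)\in\UU_\tau$, then
$a_t\Gamma_{A,b}$ contains a vector of length at most $2$ for all
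large $t$.

The pairs with $b\in A\Z^n+\Z^m$ form a set of dimension $mn$, and we
discard them. It is enough to consider a bounded set $E$ of remaining
pairs, on which the above holds for all $t\ge t_0$, where $t_0\ge1$ is
an integer. In this subsection, all matrices and targets lie in fixed
bounded sets whose product contains the $1$-neighbourhood of $E$.

We first count the possible short vectors for a fixed matrix. This is
the setting of \cite{KL19,Agg,KN}; we prove directly the estimate that
we need, which is uniform in $A$. Let $\mathcal V_t(A)$ be the set of
$v\in\Lambda_A$ for which there is a $b$ such that
$|a_t(v-(b,0))|\le20$, and such that $a_s\Gamma_{A,b}$ contains a
vector of length at most $20$ for all $s\in[t_0,t]$.

\begin{lemma}\label{lem:branch}
  For every $\eps>0$ there are $K\ge10$ and $C$ such that, for all $A$
  and $t\ge t_0$, the set $a_t\mathcal V_t(A)$ can be covered by
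  \[
  C\exp\Bigl((d-1)pp'\vol\{\,s\in[t_0,t]:
  \lambda_1(a_s\Lambda_A)\le K\,\}+\eps t\Bigr)
  \]
  unit balls.
\end{lemma}

\begin{proof}
  Let $\mathcal N(t)$ be the least number of balls needed. If $s<s'$,
  then every $v'\in\mathcal V_{s'}$ has an ancestor
  $v\in\mathcal V_s$ with the same $b$, and
  \begin{equation}\label{eq:box}
    |x(v'-v)|\le40e^{-ps},\qquad |y(v'-v)|\le40e^{p's'} .
  \end{equation}
  In particular, $\mathcal N(s')\le e^{O(s'-s+1)}\mathcal N(s)$.

  Let $T$ be a large integer, and cut $[t_0,t]$ into blocks of length
  $T^2$ and a shorter remainder. The functions
  $\mu_i(s)=\log\lambda_i(a_s\Lambda_A)$ are $1$-Lipschitz. On a
  block, each takes at most one of the $T$ values
  $2T^2,4T^2,\dots,2T^3$. So for one of these values $\vartheta$, the
  proportion of blocks on which some $\mu_i$ takes the value
  $\vartheta$ is at most $d/T$. Call the other blocks regular, and put
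  \[
  K=e^{2T^3},\qquad h(s)=\sum_{i=1}^d\min\{0,\mu_i(s)-\vartheta\}.
  \]

  On a regular block, the span of the vectors $v\in\Lambda_A$ with
  $|a_sv|<e^\vartheta$ is locally constant in $s$, hence constant. Let
  $k$ be its dimension and $L$ its intersection with $\Lambda_A$. The
  function $h_L(s)=\log|a_sL|$, taken to be $0$ if $k=0$, is convex
  and $d$-Lipschitz on $\R$. By Minkowski's second theorem,
  $h_L=h+k\vartheta+O(1)$ on the block.

  Let $s$ and $s'=s+T$ lie in the block. Passing from $s$ to $s'$ in
  steps of length one, we see that every $v'\in\mathcal V_{s'}$
  differs from its ancestor by an element of $L$. So do any two points
  of $\mathcal V_s$ whose images under $a_s$ lie in one unit ball. By
  \eqref{eq:box}, the descendants of one unit ball thus lie in a
  translate of
  \[
  \{\,z\in\operatorname{span}L:|a_{s'-pT}z|\le100e^{pp'T}\,\}.
  \]
  This ellipsoid contains
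  $\{z\in\operatorname{span}L:|a_{s'}z|\le1\}$. Comparing their
  volumes and using convexity, we get
  \begin{align*}
    \log\mathcal N(s')-\log\mathcal N(s)
    &\le kpp'T+h_L(s')-h_L(s'-pT)+O(1)\\
    &\le kpp'T+p\bigl(h_L(s'+T)-h_L(s')\bigr)+O(1).
  \end{align*}
  Summing, we find that $\log\mathcal N-ph$ increases by at most
  $kpp'T^2+O(T)$ over a regular block. Over any other block it
  increases by $O(T^2)$.

  Since $\sum\mu_i(s)=d\sigma s+O(1)$, we have $k\le d-1$ after a
  bounded time. Also $k=0$ unless $\lambda_1(a_s\Lambda_A)\le K$
  throughout the block. The errors add up to $O(t/T)$ and a constant
  independent of $t$ and $A$. As $h\le0$, the lemma follows by taking
  $T$ large.
\end{proof}

Fix $\eps>0$, and take $K$ from Lemma~\ref{lem:branch}. For
$(A,b)\in E$, consider the closed set
\[
\mathcal S=\{\,t\ge t_0:\lambda_1(a_t\Lambda_A)\le2K\,\}.
\]
On the closure of a gap of $\mathcal S$, the vector $w\in\Gamma_{A,b}$
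with $|a_tw|\le2$ is unique, and hence independent of $t$. Since
$x(w)\ne0$, the set $\mathcal S$ is unbounded.

Call a gap $(t,s)$ \emph{long} if $s>(m\tau/n)t$. Let
$s_1=\min\mathcal S$, and let $(t_1,s_2),(t_2,s_3),\dots$ be the long
gaps in increasing order. A \emph{history} of the pair is a tuple
$(s_1,t_1,\dots,s_k,t_k,s_{k+1})$. If there are exactly $k-1$ long
gaps, we allow $t_k=s_{k+1}$ to be any point of
$\mathcal S\cap[s_k,\infty)$. Put
\[
\nu=mp-(d-1)pp',
\]
which is positive since $p'<\beta$. The \emph{length} and the
\emph{cost} of a history are
\[
l=p't_k+ps_{k+1},\qquad W=S_k+mps_{k+1},
\quad\text{where}\quad
S_k=\sum_{i=1}^k\bigl(d\sigma s_i+\nu(t_i-s_i)\bigr).
\]

\begin{lemma}\label{lem:volume}
  Let $c>0$ and let $U$ be a large integer. Consider the pairs in $E$
  which have a history with $\lceil l\rceil=U$ and $W\ge cl$. The
  $e^{-U}$-neighbourhood of this set has volume at most
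  $e^{-(c-O(\eps))U}$.
\end{lemma}

\begin{proof}
  All entries of such a history are $O(U)$, and $k=O(\log U)$. There
  are $e^{O(\log^2U)}$ choices for the integer parts of the entries,
  and we fix one. This determines the sums below up to $O(\log U)$.

  Let $(A',b')$ be within $e^{-U}$ of a pair $(A,b)$ with these data.
  For $t\le t_k\le U$ we have $a_t\Lambda_{A'}=u_Ba_t\Lambda_A$ with
  $|B|\le1$, and $u_B$ changes lengths by a factor of at most $2$.

  We first restrict $A'$. Take $\rho$ from Theorem~\ref{the:kklm}. If
  $t\in\mathcal S$ and $t\le t_k$, then
  $\lambda_1(g_t\Lambda_{A'})\le4Ke^{-\sigma t}$. Under the flow,
  lengths grow at rate at most $\alpha$ forwards and at most $\beta$
  backwards. Hence $\lambda_1(g_s\Lambda_{A'})<\rho$ for all $s$ in
  \[
  [t-\sigma t/\beta,\ t+\sigma t/\alpha]=[p't/\beta,\ pt/\alpha],
  \]
  except within a bounded distance of the endpoints. The ratio of the
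  endpoints is $m\tau/n$. So the union of these intervals is the
  disjoint union of the intervals $[p's_i/\beta,pt_i/\alpha]$,
  $i\le k$, and $O(\log U)$ of them suffice to cover it. By
  Theorem~\ref{the:kklm}, $A'$ lies in a set of volume at most
  \begin{equation}\label{eq:volA}
    \exp\Bigl(-\sum_{i=1}^k(mpt_i-np's_i)+O(\eps U)\Bigr).
  \end{equation}

  Now fix $A'$. Choose $z\in\Z^d$ with $|a_s(u_Az-(b,0))|\le2$ for all
  $s\in[t_k,s_{k+1}]$, and put $v=u_{A'}z$ and
  $t=\lfloor t_k\rfloor$. Then $v\in\mathcal V_t(A')$, as witnessed by
  $b'$. Since $|y(z)|\le2e^{p't_k}$ and $U\ge l$,
  \[
  |x(v)-b'|\le5e^{-ps_{k+1}} .
  \]
  Each unit ball in a cover of $a_t\mathcal V_t(A')$ therefore
  confines $b'$ to a set of volume $\ll e^{-mps_{k+1}}$. Indeed, this
  is immediate if $\lfloor s_{k+1}\rfloor=t$. Otherwise $t_k$ is an
  endpoint of a gap, so $\lambda_1(a_t\Lambda_{A'})\ge K/e>2$, and the
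  ball contains at most one lattice point.

  The times $s\in[t_0,t]$ with $\lambda_1(a_s\Lambda_{A'})\le K$ lie
  in $\bigcup_i[s_i,t_i]$. By Lemma~\ref{lem:branch}, $b'$ lies in a
  set of volume at most
  \[
  \exp\Bigl((d-1)pp'\sum_{i=1}^k(t_i-s_i)-mps_{k+1}+O(\eps U)\Bigr).
  \]
  Since $mp-np'=d\sigma$, the product of this bound and
  \eqref{eq:volA} is $e^{-W+O(\eps U)}$.
\end{proof}

\begin{lemma}\label{lem:opt}
  Let $0<c<\min\{m-\Phi,\ mp+\nu\}$. Every pair in $E$ has histories
  of arbitrarily large length with $W\ge cl$.
\end{lemma}

\begin{proof}
  If there are finitely many long gaps, let $t_k=s_{k+1}\to\infty$.
  Then $W/l\to mp+\nu>c$.

  Otherwise, suppose that $W<cl$ for all large $k$. Put
  \[
  \chi_k=S_k/t_k,\qquad \gamma_k=s_{k+1}/t_k>1,\qquad
  P=cp',\qquad G=(m-c)p .
  \]
  Our assumption reads $\chi_k+G\gamma_k<P$. In particular,
  $\chi_k<P-G=c-mp<\nu$. By the definition of $S_{k+1}$, the number
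  $\chi_{k+1}$ is a convex combination of $d\sigma+\chi_k/\gamma_k$
  and $\nu$. As it is smaller than $\nu$,
  \[
  \chi_{k+1}\ge d\sigma+\frac{\chi_k}{\gamma_k}
  \ge d\sigma+\frac{G\chi_k}{P-\chi_k}.
  \]
  Hence $\chi=\liminf\chi_k$ lies in $[d\sigma,P-G]$ and satisfies
  \[
  G\le\frac{(\chi-d\sigma)(P-\chi)}\chi
  \le\bigl(\sqrt P-\sqrt{d\sigma}\bigr)^2 .
  \]
  So $\sqrt P-\sqrt G\ge\sqrt{d\sigma}$. Multiplying by
  $\sqrt{1+\tau}$ gives
  \[
  \sqrt c-\sqrt{\tau(m-c)}\ge\sqrt{m\tau-n}.
  \]
  The left side is strictly increasing in $c$, and by \eqref{eq:phi}
  equality holds at $c=m-\Phi$. This contradicts $c<m-\Phi$.
\end{proof}

The set in Lemma~\ref{lem:volume} can be covered by
$e^{(mn+m-c+O(\eps))U}$ balls of radius $e^{-U}$. By
Lemma~\ref{lem:opt}, every point of $E$ lies in such a set for
infinitely many $U$. Letting $\eps\to0$, we obtain
\[
\dimh\UU_\tau\le mn+\max\{\Phi,\ m-mp-\nu\}.
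\]
Finally,
\[
(1+\tau)^2\Phi=d+Z-2\sqrt{dZ},\qquad
(1+\tau)^2(m-mp-\nu)=m-Z+(m-1)\tau .
\]
So the maximum equals $\Phi$ under the hypothesis of
Theorem~\ref{the:tau}(i). The bound for slices follows from
\eqref{eq:slice}.

\subsection{The lower bounds}

We place the approximations at times which grow geometrically and then
optimise the ratio, as Bugeaud and Liao \cite{BL} did for expansions
in an integer base. The obstructions to the construction are removed
by averaging over the target.

\begin{proposition}\label{prop:lower}
  Suppose that $\gamma>m\tau/n$ and $(d-m\tau)\gamma>m$. Then for
  almost every $b$,
  \[
  \dimh\bigcap_{\tau'<\tau}\UU_{\tau'}(b)\ge m(n-1)+F(\gamma),
  \quad\text{where}\quad
  F(\gamma)=\frac{(d-m\tau)\gamma-m}{(\gamma-1)(1+\tau\gamma)} .
  \]
\end{proposition}

\begin{proof}
  Put
  \[
  s_k=\lfloor\gamma^k\rfloor\log2,\quad H_k=e^{k^2},\quad
  X_k=e^{-\tau\beta s_{k+1}},\quad Y_k=H_ke^{\beta s_k},\quad
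  r_k=X_k/Y_k .
  \]
  Then $\log(1/r_k)=(\beta(1+\tau\gamma)+o(1))s_k$, and
  $1<\beta(1+\tau\gamma)<\gamma$. Hence $r_k=o(e^{-s_k})$ and
  $e^{-s_{k+1}}=o(r_k)$.

  A \emph{cube of level $k$} is a dyadic cube $I\subset\MM$ of side
  $e^{-s_k}$. We denote its centre by $A_I$, and call $I$ \emph{good}
  if $R(g_{s_k}\Lambda_{A_I})\le H_k$. Fix $b_0\in\R^m$, a large $k_0$
  and a good cube $I_{k_0}$ of level $k_0$. Such a cube exists by
  Lemmas~\ref{lem:nd} and \ref{lem:slab}.

  Let $f$ be the last standard basis vector of $\R^n$. For every good
  cube $I$ of level $k>k_0$, choose $v_I\in\Z^d$ with
  \[
  |g_{s_k}u_{A_I}v_I-(0,100H_kf)|\le H_k .
  \]
  For $I_{k_0}$, make the same choice in $\Z^d-(b_0,0)$. For a chain
  $I_{k_0}\supset\dots\supset I_k$ of good cubes of consecutive
  levels, put
  \[
  z_k=(b_0,0)+\sum_{j=k_0}^kv_{I_j}\in\Z^d,\qquad q_k=y(z_k),\qquad
  \phi_k(A)=x(u_Az_k),
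  \]
  and let $\phi_{k_0-1}=b_0$. Then $98Y_k\le|q_k|\le102Y_k$, and
  $\phi_k(A)-Aq_k$ is a constant integer vector.

  Let $|b-b_0|\le X_{k_0-1}$. A chain ending in $I_{k+1}$ is
  \emph{$b$-admissible} if all its cubes, except possibly the last,
  are good, and
  \[
  |\phi_j(A_{I_{j+1}})-b|\le X_j\qquad\text{for } k_0\le j\le k.
  \]
  If a $b$-admissible chain ends in a good cube $I_k$, then
  \[
  |\phi_k(A_{I_k})-b|\le X_{k-1}+H_ke^{-\alpha s_k}\le2Y_ke^{-s_k}.
  \]
  So the affine subspace $\{\phi_k=b\}$, of codimension $m$, passes
  within $e^{-s_k}/49$ of $A_{I_k}$. The number of $b$-admissible
  extensions of the chain by one cube is therefore $\asymp n_k$, where
  \[
  n_k=(r_ke^{s_k})^m\,e^{mn(s_{k+1}-s_k)} .
  \]
  Starting from $I_{k_0}$, choose such extensions uniformly at random,
  and stop if the chosen cube is not good. A given chain ending at
  level $k+1$ is chosen with probability at most
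  $C^k\prod_{j=k_0}^kn_j^{-1}$.

  \smallskip
  \emph{The process rarely stops.} Fix a chain of good cubes ending in
  $I_k$. Every extension $I_{k+1}$ which is admissible for some $b$
  satisfies
  $|\phi_k(A_{I_{k+1}})-\phi_{k-1}(A_{I_k})|\le2X_{k-1}$. So all these
  cubes lie in
  \[
  A^*+e^{-s_k}C\,\BB(q_k/|q_k|,\eta_k),\qquad
  \eta_k=X_{k-1}e^{s_k}/Y_k\le1,
  \]
  for some $A^*\in I_k$. Their number is $\ll n_k(X_{k-1}/X_k)^m$.

  The lattice $g_{s_k}\Lambda_{A^*}$ has covering radius
  $\ll H_k=e^{o(s_k)}$. With $t=s_{k+1}-s_k$, we have
  \[
  \log(\eta_ke^{\alpha t})=(\alpha\gamma-\tau\beta+o(1))s_k,
  \]
  and $\alpha\gamma>\tau\beta$. By Lemma~\ref{lem:slab}, condition
  \eqref{eq:nd} holds for this lattice and the body
  $C\,\BB(q_k/|q_k|,\eta_k)$ with $\rho=1$. If $I_{k+1}$ is not good,
  then $R(g_{s_{k+1}}\Lambda_A)\gg H_{k+1}$ for all $A\in I_{k+1}$. By
  Lemma~\ref{lem:nd}, the number of these extensions is
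  $\ll H_{k+1}^{-\kappa}n_k(X_{k-1}/X_k)^m$.

  A chain ending at level $k+1$ is admissible only for a set of $b$ of
  volume $\ll X_k^m$. The integral over $b$ of the probability of
  stopping at level $k+1$ is thus at most
  \[
  C^kH_{k+1}^{-\kappa}X_k^m\prod_{j=k_0}^k(X_{j-1}/X_j)^m
  =C^kH_{k+1}^{-\kappa}X_{k_0-1}^m ,
  \]
  with a new constant $C$. The sum over $k\ge k_0$ is
  $o(X_{k_0-1}^m)$ as $k_0\to\infty$, uniformly in $b_0$. So the
  process continues forever with positive probability, for all $b$
  outside a proportion $o(1)$ of the ball $|b-b_0|\le X_{k_0-1}$. Now
  cover $\R^m$ by such balls with bounded overlap, and let
  $k_0\to\infty$. For almost every $b$, we obtain $b_0$ and $k_0$ for
  which the process has this property.

  \smallskip
  \emph{The limit points.} Fix such $b$, $b_0$ and $k_0$. Let $\mu$ be
  the law of the limit point $A$ of the chain, conditioned on not
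  stopping. Every such $A$ satisfies
  \[
  \|Aq_k-b\|\le X_k+O(Y_ke^{-s_{k+1}})\le2X_k=|q_{k+1}|^{-\tau+o(1)},
  \]
  so $A\in\UU_{\tau'}(b)$ for all $\tau'<\tau$.

  A ball of radius $r\in[e^{-s_{k+1}},e^{-s_k}]$ meets $O(1)$ cubes of
  level $k$. Hence it meets
  $\ll(re^{s_{k+1}})^{mn}\min\{1,r_k/r\}^m$ cubes of level $k+1$ which
  end $b$-admissible chains. Its $\mu$-measure is at most
  \[
  r^{mn-o(1)}\min\{1,r_k/r\}^m\prod_{j=k_0}^k(r_je^{s_j})^{-m}.
  \]
  Summing a geometric series shows that the product is
  $r_k^{-c+o(1)}$, where
  \[
  c=m\cdot\frac{\beta(1+\tau\gamma)-1}{\beta(1+\tau\gamma)}\cdot
  \frac\gamma{\gamma-1}=m-F(\gamma)\in(0,m).
  \]
  Since $\min\{1,r_k/r\}^m\le(r_k/r)^c$, the measure of the ball is at
  most $r^{mn-c-o(1)}$. The mass distribution principle finishes the
  proof.
\end{proof}

To prove Theorem~\ref{the:tau}(ii), take
$\gamma=\sqrt{(m-\Phi)/(\tau\Phi)}$. The first identity in
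\eqref{eq:phi} gives $\gamma=1+\sqrt Z/(\tau\sqrt\Phi)$, while
$m\tau/n=1+Z/(n\tau)$. So $\gamma>m\tau/n$ exactly when $Z\Phi<n^2$.
Squaring the second identity gives
\[
\bigl(d-m\tau-(1-\tau)\Phi\bigr)\gamma=2(m-\Phi),
\]
which is equivalent to $F(\gamma)=\Phi$. In particular,
$(d-m\tau)\gamma>m$.

The condition $Z\Phi<n^2$ is open, and $\Phi$ is continuous in $\tau$.
Applying Proposition~\ref{prop:lower} along a sequence of exponents
decreasing to $\tau$, we get $\dimh\UU_\tau(b)\ge m(n-1)+\Phi$ for
almost every $b$. The bound for pairs follows from \eqref{eq:slice}.
Moreover,
\[
\sqrt{Z\Phi}=\frac{\sqrt Z(\sqrt d-\sqrt Z)}{1+\tau}
\le\frac d{4(1+\tau)}<\frac m4,
\]
so the condition holds when $m\le4n$.

As $\tau\downarrow n/m$, we have $Z\to0$ and $n-(m-1)\tau\to n/m>0$.
Hence the hypotheses of (i) and (ii) both hold for $\tau$ near $n/m$.
Theorem~\ref{the:tau} is proved.

\subsection{Proof of Theorem~\ref{the:circle}}

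Let $m=1$ and $n<\tau<n+1$. Then $m\le4n$, and
\[
n+2Z\ge2\sqrt{2nZ}\ge2\sqrt{(n+1)Z}.
\]
So both parts of Theorem~\ref{the:tau} apply.

For $\tau\ge n+1$, the upper bounds follow by monotonicity, since
$\Phi\to0$ as $\tau\uparrow n+1$. For the lower bounds, fix a non-zero
$q\in\Z^n$. The set $\{(A,b):Aq=b\}$ is contained in $\UU_\tau$. It
has dimension $n$, and its slices have dimension $n-1$.

\begin{thebibliography}{00}

\bibitem{Agg} G. Aggarwal, \emph{Dimension bounds for singular affine
  forms}, arXiv:2501.01713.

\bibitem{Bu03} Y. Bugeaud, \emph{A note on inhomogeneous Diophantine
  approximation}, Glasg. Math. J. 45 (2003), 105--110.

\bibitem{BCC} Y. Bugeaud, Y. Cheung and N. Chevallier,
  \emph{Hausdorff dimension and uniform exponents in dimension two},
  Math. Proc. Cambridge Philos. Soc. 167 (2019), 249--284.

\bibitem{BL} Y. Bugeaud and L. Liao, \emph{Uniform Diophantine
  approximation related to $b$-ary and $\beta$-expansions}, Ergodic
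  Theory Dynam. Systems 36 (2016), 1--22.

\bibitem{Ch} Y. Cheung, \emph{Hausdorff dimension of the set of
  singular pairs}, Ann. of Math. 173 (2011), 127--167.

\bibitem{CC} Y. Cheung and N. Chevallier, \emph{Hausdorff dimension of
  singular vectors}, Duke Math. J. 165 (2016), 2273--2329.

\bibitem{DFSU} T. Das, L. Fishman, D. Simmons and M. Urba\'nski,
  \emph{A variational principle in the parametric geometry of
    numbers}, Adv. Math. 437 (2024), 109435.

\bibitem{HLW} Z.-n. Hu, B. Li and Y. Wang, \emph{A note on uniform
  random covering problems in metric spaces}, arXiv:2603.00499.

\bibitem{KKLM} S. Kadyrov, D. Kleinbock, E. Lindenstrauss and
  G. A. Margulis, \emph{Singular systems of linear forms and
    non-escape of mass in the space of lattices}, J. Anal. Math. 133
  (2017), 253--277.

\bibitem{KL19} D. H. Kim and L. Liao, \emph{Dirichlet uniformly
  well-approximated numbers}, Int. Math. Res. Not. IMRN 2019, no. 24,
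  7691--7732.

\bibitem{KK} T. Kim and W. Kim, \emph{Hausdorff measure of sets of
  Dirichlet non-improvable affine forms}, Adv. Math. 403 (2022),
  108353.

\bibitem{KN} T. Kim and V. Neckrasov, \emph{Twisted Diophantine
  approximation II: uniform theory}, arXiv:2609.36412.

\bibitem{Kl} D. Kleinbock, \emph{An extension of quantitative
  nondivergence and applications to Diophantine exponents},
  Trans. Amer. Math. Soc. 360 (2008), 6497--6523.

\bibitem{KM} D. Kleinbock and G. A. Margulis, \emph{Flows on
  homogeneous spaces and Diophantine approximation on manifolds},
  Ann. of Math. 148 (1998), 339--360.

\bibitem{KW} D. Kleinbock and N. Wadleigh, \emph{An inhomogeneous
  Dirichlet theorem via shrinking targets}, Compos. Math. 155 (2019),
  1402--1423.

\bibitem{KLP} H. Koivusalo, L. Liao and T. Persson, \emph{Uniform
  random covering problems}, Int. Math. Res. Not. IMRN (2023);
  arXiv:2103.01595.

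\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in
  Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Mi1} S. Mirzadeh, \emph{Infinitely badly approximable and
  singular affine forms}, arXiv:2612.10108.

\bibitem{Mi2} S. Mirzadeh, \emph{Dimension spectra of weighted
  singularity and escape of mass}, arXiv:2612.00721.

\bibitem{ST03} J. Schmeling and S. Troubetzkoy, \emph{Inhomogeneous
  Diophantine approximation and angular recurrence properties of the
  billiard flow in certain polygons}, Sb. Math. 194 (2003), 295--309.

\end{thebibliography}
\end{document}
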